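\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{biglem}{Lemma}
\renewcommand{\thebiglem}{\Alph{biglem}}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\ab{\alpha,\beta}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Jacobi heat kernel]{Sharp bounds for the Jacobi heat kernel\\ with absolute multiplicative constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Jacobi heat kernel to within a factor of ten, for all parameters $\a,\b>-1$, all times and all pairs of points. We also find its asymptotics as $t\to0$ and as $t\to\infty$, with relative errors uniform in the parameters and the points. In particular, we obtain dimension-free estimates on spheres and on the other compact rank one symmetric spaces. The explicit constants known before, due to Nowak, Plewa and Szarek, require $\a,\b\ge-1/2$, and their ratio is exponential in $\a+\b$. We prove that an exponential loss cannot be avoided with the comparison functions of those authors, as they expected.
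\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\a,\b>-1$ and put $\rho=\a+\b+1$. The \emph{\textbf{Jacobi heat kernel}} is
$$
G_t^{\ab}(x,y)=\sum_{N=0}^\infty e^{-tN(N+\rho)}\,\frac{P_N^{\ab}(x)P_N^{\ab}(y)}{h_N^{\ab}},
\qquad x,y\in[-1,1],\quad t>0,
$$
where $P_N^{\ab}$ are the Jacobi polynomials and
$$
h_N^{\ab}=\frac{2^{\rho}\,\Gamma(N+\a+1)\Gamma(N+\b+1)}{(2N+\rho)\Gamma(N+\rho)\,N!}.
$$
Here and below, a product $n\Gamma(n)$ is read as $\Gamma(n+1)$. The kernel is the transition density of the Jacobi, or Wright--Fisher, diffusion with respect to $(1-y)^\a(1+y)^\b\,\dd y$. It also governs Brownian motion on compact rank one symmetric spaces, where $\a$ grows with the dimension. This makes its dependence on the parameters important.

Write $\DD_\a=\Gamma(\a+3/2)^{1/(\a+1/2)}$, extended to $\a=-1/2$ by continuity, and let
$$
\Xi_\lambda=\big[\DD_\a t\vee\lambda\theta\varphi\big]^{-\a-1/2}
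\big[\DD_\b t\vee\lambda(\pi-\theta)(\pi-\varphi)\big]^{-\b-1/2}\,
\frac1{\sqrt t}\,e^{-(\theta-\varphi)^2/(4t)},
$$
where $\vee$ denotes the maximum. The main result of Nowak, Plewa and Szarek \cite[Thm.\,2]{NPS} is
\begin{equation}\label{old}
c\,\Xi_{1/2}\le G_t^{\ab}(\cos\theta,\cos\varphi)\le C\,\Xi_{2/\pi^2},
\qquad\theta,\varphi\in[0,\pi],\quad 0<t\le T,
\end{equation}
with explicit $c$ and $C$ when $\a,\b\ge-1/2$. Their bound for $C/c$ is a constant times $B^\rho$. For $T$ of order $1/\rho$, the base $B$ is $12$ if $\rho$ is an integer and $694$ otherwise. For $T$ of order $1/\rho^2$, it is $28/5$ or $150$, respectively. Our purpose is to remove the dependence of the constants on the parameters and on time altogether.

\subsubsection*{\textbf{\emph{Historical background}}}
Gaussian bounds with unequal constants in the two exponents are due to Coulhon, Kerkyacharian and Petrushev \cite{CKP} and to Nowak and Sj\"ogren \cite{NoSj}. The true order of magnitude for fixed $\a,\b$ was found by Nowak, Sj\"ogren and Szarek; see \cite{NSS,NSS2}, and \cite[Thm.\,1]{NPS} for the full range. Recent work treats balls and simplices \cite{Ha} and the non-compact Jacobi kernel \cite{Pl}, with constants that depend on the parameters in an unspecified way. To our knowledge, \cite{NPS} contains the best control of this dependence so far.

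\subsubsection*{\textbf{\emph{Description of present results}}}
For $\theta,\varphi\in[0,\pi]$ set
$$
a=\sin\frac\theta2\sin\frac\varphi2,\qquad b=\cos\frac\theta2\cos\frac\varphi2,
$$
and let
$$
\II_\a(s)=\Big(\frac2s\Big)^{\a}I_\a(s)=\sum_{k=0}^\infty\frac{(s/2)^{2k}}{k!\,\Gamma(\a+k+1)}
$$
be the normalized modified Bessel function. Each $\xi\in\RR$ equals $w\cot w$ for exactly one $w\in[0,\pi)\cup i(0,\infty)$. Define the following real-analytic functions of $\xi$:
\begin{equation}\label{defs}
\sigma=w^2,\qquad r=\frac{w}{\sin w},\qquad U=\frac{w\sin^2w}{w-\sin w\cos w},\qquad\kappa=\frac{1-\xi}{r^2-\xi}.
\end{equation}
The function
\begin{equation}\label{defF}
F(\xi)=\Big(\frac r{2t}\Big)^{\rho}\exp\Big(-\frac{\sigma+2\xi}t\Big)\,
\II_\a\Big(\frac{2ar}t\Big)\,\II_\b\Big(\frac{2br}t\Big)
\end{equation}
has a single critical point $\xi_*$, which is its minimum point (Lemma \ref{lem:A}). Our small time comparison function is
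$$
E_t^{\ab}(\theta,\varphi)=2\sqrt{\frac{\pi U(\xi_*)}t}\;e^{\rho^2t/4}\,\min_{\xi\in\RR}F(\xi).
$$
For $t\le1$, the factor $U(\xi_*)$ lies between $(3+\rho t)/4$ and $3(3+\rho t)/2$.

\begin{mthm}\label{thm:main}
Let $\a,\b>-1$, $\theta,\varphi\in[0,\pi]$ and $0<t\le1$.
\begin{itemize}
\item[(i)] One has
$$
\frac16<e^{-2/3-t}\le\frac{G_t^{\ab}(\cos\theta,\cos\varphi)}{E_t^{\ab}(\theta,\varphi)}\le e^{t/2}<\frac53.
$$
\item[(ii)] Let $V_\a(s)=(s\frac{\dd}{\dd s})^2\log\II_\a(s)$ and $V=V_\a\big(2ar(\xi_*)/t\big)+V_\b\big(2br(\xi_*)/t\big)$. Then
$$
G_t^{\ab}(\cos\theta,\cos\varphi)=\frac{E_t^{\ab}(\theta,\varphi)}{\sqrt{1+\kappa(\xi_*)\,tV/2}}\,\big(1+O(t)\big),
$$
where the implied constant is absolute.
\end{itemize}
\end{mthm}

For the remaining times the comparison function is elementary. With $\varepsilon=\a+\b+2$ and $(\varepsilon)_k=\Gamma(\varepsilon+k)/\Gamma(\varepsilon)$, put
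$$
L_t^{\ab}(\theta,\varphi)=1-e^{-\varepsilon t}
+(\varepsilon)_2\,e^{-\varepsilon t}\Big(\frac{a^2}{\a+1}+\frac{b^2}{\b+1}\Big)
+(\varepsilon)_4\,e^{-2(\varepsilon+1)t}\frac{a^2b^2}{(\a+1)(\b+1)}.
$$

\begin{mthm}\label{thm:large}
Let $\a,\b>-1$, $\theta,\varphi\in[0,\pi]$ and $t\ge1$. Then
$$
\frac16\vee\Big(1-\frac1t\Big)\le\frac{h_0^{\ab}\,G_t^{\ab}(\cos\theta,\cos\varphi)}{L_t^{\ab}(\theta,\varphi)}\le1+4e^{-2t}<\frac53.
$$
If $\a,\b\ge-1/2$, then also $1/10\le h_0^{\ab}G_t^{\ab}(\cos\theta,\cos\varphi)\le5$.
\end{mthm}

Together, the two theorems cover all parameters, points and times with constants whose ratio is $10$. We do not claim that this number is optimal, and we have not computed the constant in Theorem \ref{thm:main}(ii).

The proof uses none of the earlier heat kernel bounds. It starts from an expansion of the kernel into a series of positive terms. This expansion is classical in population genetics, and is due to Griffiths \cite{Gr} and Tavar\'e \cite{Ta}; see also \cite{GS}. Up to explicit factors, its coefficients form the law of the number of lineages in Kingman's coalescent with mutation. For the coalescent without mutation, their exponential order as $t\to0$ was found by Depperschmidt, Pfaffelhuber and Scheuringer \cite{DPS}. Our key step, Theorem \ref{thm:g}, approximates all the coefficients with relative error $O(t)$, uniformly in the index and the mutation rate. We obtain it from sub- and supersolutions, a standard device for heat kernels (see, e.g., \cite{Pl}), applied here to the equations of the coalescent. The series is then summed by exponential tilting, together with the familiar fact that a generating function with only real zeros belongs to a sum of independent Bernoulli variables.

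\subsubsection*{\textbf{\emph{Applications}}}
When $\rho^2t$ is bounded, the minimization can be dispensed with. Let $\xi_0$ correspond to $w=|\theta-\varphi|/2$, let $r_0=r(\xi_0)\in[1,\pi/2]$, and put
$$
S_t^{\ab}(\theta,\varphi)=2\sqrt{\frac\pi t}\,e^{-(\theta-\varphi)^2/(4t)}\Lambda_\a(a)\Lambda_\b(b),
\qquad\Lambda_\a(a)=\Big(\frac{r_0}{2t}\Big)^{\a+1/2}e^{-2ar_0/t}\,\II_\a\Big(\frac{2ar_0}t\Big).
$$

\begin{mthm}\label{thm:closed}
Let $\a,\b\ge-1/2$, $\theta,\varphi\in[0,\pi]$ and $0<t\le1$. Then
$$
e^{-2/3-5t/4}\le\frac{G_t^{\ab}(\cos\theta,\cos\varphi)}{S_t^{\ab}(\theta,\varphi)}\le\sqrt{\frac{3+\rho t}2}\;e^{t/2+\rho^2t/4}.
$$
In particular, the quotient lies in $[1/7,3]$ if also $\rho^2t\le1$.
\end{mthm}

We can also return to the form \eqref{old}.

\begin{mthm}\label{thm:Xi}
Let $\a,\b\ge-1/2$.
\begin{itemize}
\item[(i)] For $0<T\le1$, the bounds \eqref{old} hold with
$$
c=\frac1{25}\,2^{-\rho}e^{-\DD_\a-\DD_\b},\qquad C=6\sqrt{3+\rho T}\,e^{\rho^2T/4}.
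$$
\item[(ii)] If \eqref{old} holds for some $T>0$ and $c,C>0$, then $C/c\ge\frac23\,(13/10)^\rho$.
\end{itemize}
\end{mthm}

For $T$ of order $1/\rho^2$, the constant $C$ in (i) is bounded, whereas in \cite{NPS} it grows like $(8/5)^\rho$ or $5^\rho$. For $T$ close to $2/\rho$ and $4/\rho$, the bases $17/5$ and $23$ of \cite{NPS} become $\sqrt e$ and $e$. As $\rho\to\infty$, our $c$ equals $(2e^{1/e}+o(1))^{-\rho}$, and $2e^{1/e}<2.9$. For integer $\rho$ the same exponential factor occurs in \cite[Sec.\,6.3]{NPS}; for other $\rho$ it replaces $31^{-\rho}$. Part (ii) confirms the expectation stated after \cite[Thm.\,2]{NPS}, and shows that absolute constants require a different comparison function.

Finally, let $K_t^d(\theta)$ be the heat kernel of the unit sphere $S^d$, with respect to the surface measure, at geodesic distance $\theta$.

\begin{mthm}\label{thm:sphere}
Let $d\ge1$, $\theta\in[0,\pi]$ and $0<t\le1$. The quotient of $K_t^d(\theta)$ by
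$$
\frac{e^{(d-1)^2t/4}}{\pi^{(d-1)/2}}\sqrt{\frac{U(\xi_*)}t}\;
\min_{\xi\in\RR}\Big[\Big(\frac r{2t}\Big)^{d-1}e^{-(\sigma+2\xi)/t}\,\II_{d/2-1}\Big(\frac{2r}t\cos\frac\theta2\Big)\Big],
$$
where $\xi_*$ is the minimum point, lies in $[1/6,5/3]$.
\end{mthm}

The projective spaces and $t\ge1$ are treated in Section \ref{ssec:cross}.

\subsubsection*{\textbf{\emph{Structure of the paper}}}
Section \ref{sec:prel} contains the positive expansion and estimates of the auxiliary functions. The coefficients of the expansion are studied in Section \ref{sec:g}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, in Steps A--D, and Theorem \ref{thm:large} in Section \ref{sec:large}. The applications are derived in Section \ref{sec:app}.

\section{Technical preliminaries}\label{sec:prel}

\subsection{General notation}
We write $\JJ=[-1/2,\infty)$ and $P=r^2$. Primes on functions of $\xi$ denote derivatives in $\xi$. All $O$-terms have absolute constants. Terminating decimals in inequalities are exact numbers.

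\subsection{A positive expansion of the Jacobi heat kernel}
For $n>-1$ and $t>0$ let
\begin{equation}\label{defg}
g(n,t)=\sum_{j=0}^\infty(-1)^j\frac{(n+2j)\Gamma(n+j)}{j!}\,e^{-(n+2j)^2t/4}.
\end{equation}
Positivity of $g$ will follow from Theorem \ref{thm:g} and Lemma \ref{lem:q}. Further, let
$$
c_m=\sum_{k+l=m}\frac{a^{2k}b^{2l}}{k!\,l!\,\Gamma(\a+k+1)\Gamma(\b+l+1)},
\qquad\text{so that}\qquad\sum_{m\ge0}c_mz^{2m}=\II_\a(2az)\II_\b(2bz).
$$
The next lemma is the Griffiths--Tavar\'e expansion in our notation.

\begin{lem}\label{lem:rep}
For $\a,\b>-1$ and $t>0$,
$$
G_t^{\ab}(\cos\theta,\cos\varphi)=2^{-\rho}e^{\rho^2t/4}\sum_{m=0}^\infty c_m\,g(2m+\rho,t).
$$
\end{lem}

\begin{proof}
Watson's product formula (see \cite[Sec.\,9.6]{Ba}) states that
$$
P_N^{\ab}(\cos\theta)P_N^{\ab}(\cos\varphi)=(-1)^N\frac{(\a+1)_N(\b+1)_N}{(N!)^2}
\sum_{k+l\le N}\frac{(-N)_{k+l}(N+\rho)_{k+l}}{k!\,l!\,(\a+1)_k(\b+1)_l}\,a^{2k}b^{2l}.
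$$
After division by $h_N^{\ab}$, the right-hand side becomes
$$
2^{-\rho}\sum_{m=0}^N(-1)^{N-m}\frac{(2N+\rho)\Gamma(N+m+\rho)}{(N-m)!}\,c_m.
$$
These terms have size at most $e^{C N\log N}$ for $N\ge2$, with $C$ depending on $\a,\b$. Hence we may multiply by $e^{-tN(N+\rho)}=e^{\rho^2t/4}e^{-(2N+\rho)^2t/4}$, sum in $N$, and rearrange with $N=m+j$.
\end{proof}

\subsection{Estimates related to the function $w\cot w$}
The expansions
$$
\xi=1-\sum_{k\ge1}\frac{2\sigma}{k^2\pi^2-\sigma},\qquad r=\prod_{k\ge1}\Big(1-\frac\sigma{k^2\pi^2}\Big)^{-1}
$$
show that $\dd\xi/\dd\sigma<0$ and $\dd r/\dd\sigma>0$ for $\sigma<\pi^2$. Thus $\xi\mapsto\sigma$ is a decreasing real-analytic bijection of $\RR$ onto $(-\infty,\pi^2)$, and $r$ is a positive decreasing function of $\xi$. Since $\sigma(1)=0$ and $r(1)=1$, both $\sigma$ and $P-\xi$ have the sign of $1-\xi$.

We have $w\,\dd\xi/\dd w=\xi-P$ and $w\,\dd(\log r)/\dd w=1-\xi$. In terms of \eqref{defs}, this gives
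\begin{equation}\label{id1}
\sigma'=-2U,\qquad r'=-\kappa r,\qquad\sigma=U(P-\xi),\qquad(P-\xi)\kappa=1-\xi.
\end{equation}
In particular, $U>0$ and $\kappa>0$. Differentiating $P=\xi^2+\sigma$ and using \eqref{id1}, we get
\begin{equation}\label{id2}
U=\xi+\kappa P=1+\xi\kappa.
\end{equation}
Put $\ell=U'/(2U)$. Differentiation of $\sigma=U(P-\xi)$ gives
\begin{equation}\label{id3}
(P-\xi)\ell=\kappa P-\tfrac12=U-\xi-\tfrac12.
\end{equation}
We note the values $U(1)=3/2$, $\kappa(1)=1/2$, $P(0)=\pi^2/4$ and $\kappa(0)=4/\pi^2$. Moreover, $\kappa<1$ on $\RR$, because $|P-\xi|>|1-\xi|$ for $\xi\ne1$.

The derivatives of these functions are controlled by the following observation.

\begin{lem}\label{lem:trap}
Let $f\in C^1(\JJ)$ satisfy $pf'=Af-B$ on $\JJ$, where $A>0$, $p(1)=0$, and $p$ has the sign of $1-\xi$. Then $\inf_\JJ B/A\le f\le\sup_\JJ B/A$.
\end{lem}

\begin{proof}
Suppose that $f(\xi_1)>\sup B/A$. Since $f(1)=B(1)/A(1)$, the maximum of $f$ over the closed interval with endpoints $1$ and $\xi_1$ is attained at some $\xi_2\ne1$. There $pf'>0$, so $f$ increases as one moves from $\xi_2$ towards $1$. This is a contradiction. The lower bound is symmetric.
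\end{proof}

\begin{lem}\label{lem:aux}
On $\JJ$ one has
$$
\tfrac13<\kappa<1,\quad0\le\kappa'\le\tfrac18,\quad0\le\ell\le0.21,\quad|\ell'|\le0.07,\quad0\le U'\le1,\quad P\le\tfrac{15}4,
$$
and $\kappa''$ is bounded.
\end{lem}

\begin{proof}
Let $M=3U-2\xi$. By \eqref{id2},
$$
M=U+2\kappa P=3-\xi(2-3\kappa),
$$
so $M>0$. Differentiate $(P-\xi)\kappa=1-\xi$, multiply by $\kappa$, and use $\kappa P=1-\xi+\xi\kappa$. The result is
$$
(1-\xi)\kappa'=3\kappa^2-\kappa-2\xi\kappa^2(1-\kappa).
$$
One more differentiation gives
\begin{equation}\label{odek}
(1-\xi)\kappa''=2\kappa\big[M\kappa'-\kappa(1-\kappa)\big].
\end{equation}
By Lemma \ref{lem:trap}, $\kappa'\ge0$.

It follows that $M\ge2$ on $\JJ$. Indeed, on $[-1/2,0]$, $[0,1]$ and $[1,2]$ we use $\kappa\le1/2$, $\kappa\ge4/\pi^2>1/3$ and $\kappa\ge1/2$, respectively. For $\xi\ge2$ we use $M>U>\xi$. Now \eqref{odek} and Lemma \ref{lem:trap} give $\kappa'\le1/8$, whence $\kappa\ge4/\pi^2-1/16>1/3$. Since $M\le3+|\xi|$, the identity \eqref{odek} shows that $\kappa''$ is bounded for $|\xi-1|\ge1$. Near $1$ it is bounded by continuity.

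Next, differentiating \eqref{id3} twice, we obtain
\begin{align*}
(P-\xi)\ell'&=M_1\ell-1,\qquad\text{where}\quad M_1=4U-2\xi+1=5+2\xi(2\kappa-1),\\
(P-\xi)\ell''&=2\big[(M+1)\ell'-(1-2U')\ell\big].
\end{align*}
Outside $(0,1)$ we have $M_1\ge5$. On $(0,1)$ we have $1-2\kappa\le(1-\xi)/4$, so $M_1\ge39/8$. Lemma \ref{lem:trap} gives $0\le\ell\le8/39<0.21$, and hence $U'\ge0$. By \eqref{id2}, $U'=1+P(\kappa'-2\kappa^2)\le1$. Lemma \ref{lem:trap}, applied to the second equation, now yields $|\ell'|\le0.21/3$.

Finally, $P\le P(-1/2)\le P(0)e^{\kappa(0)}=\frac{\pi^2}4e^{4/\pi^2}<\frac{15}4$.
\end{proof}

\subsection{Estimates related to the Bessel function $I_\a$}
Let $k$ be a random variable with values in $\{0,1,\dots\}$ and probabilities proportional to the terms of the series $\II_\a(s)$. Then
$$
\mu_\a(s):=s\,\frac{\dd}{\dd s}\log\II_\a(s)=\EE(2k),\qquad V_\a(s)=\Var(2k).
$$
In particular, $\mu_\a$ is non-negative and increasing.

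\begin{lem}\label{lem:bes}
Let $\a>-1$ and $s\ge0$. Then $k$ is distributed as a sum of independent Bernoulli variables, and
$$
V_\a(s)\le2\mu_\a(s),\qquad V_\a(s)\le1+\tfrac{16}{15}s,\qquad
-\tfrac12\le\mu_\a(s)+\a+\tfrac12-s\le|\a|+\tfrac12.
$$
If $\a\ge-1/2$, then also $\mu_\a(s)\le s$.
\end{lem}

\begin{proof}
We may assume $s>0$. For $\a>-1$ one has $\Gamma(\a+1)\II_\a(s)=\prod_i(1+s^2/j_i^2)$, where $j_1<j_2<\dots$ are the positive zeros of $J_\a$; see \cite[Chap.\,XV]{Wa}. Hence $k$ is a sum of independent Bernoulli variables with means $s^2/(s^2+j_i^2)$. This gives $\Var k\le\EE k$, which is the first inequality, and also
$$
\Var k=\sum_if(j_i),\qquad f(x)=\frac{s^2x^2}{(s^2+x^2)^2}.
$$
The function $f$ is unimodal on $(0,\infty)$, with maximum $1/4$ and integral $\pi s/4$.

Recall that $\sqrt xJ_\a(x)$ solves $u''+(1+(1/4-\a^2)x^{-2})u=0$. Also, $j_1$ increases with $\a$ \cite[Sec.\,15.6]{Wa}, so $j_1\ge\pi/2$ for $\a\ge-1/2$. Thus the coefficient of $u$ is at most $1+\pi^{-2}$ on $[j_1,\infty)$, for every $\a>-1$. By Sturm's comparison theorem, the gaps between the zeros exceed $15\pi/16$. The sum of a non-negative unimodal function over a $\delta$-separated set is at most its maximum plus $\delta^{-1}$ times its integral. Therefore $\Var k\le1/4+4s/15$.

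Bessel's equation reads $(\mu_\a+\a)^2=s^2+\a^2-V_\a$. Since $V_\a\ge0$, we get $\mu_\a+\a\le s+|\a|$. Since $V_\a\le2\mu_\a$, we get $(\mu_\a+\a+1)^2\ge s^2$, and so $\mu_\a+\a+1\ge s$.

The last claim follows from Poisson's formula
\begin{equation}\label{poisson}
\Gamma(\a+1)\II_\a(s)=\int_{[-1,1]}e^{su}\,\dd\Pi_\a(u),\qquad\a\ge-1/2.
\end{equation}
Here $\dd\Pi_\a$ is the probability measure proportional to $(1-u^2)^{\a-1/2}\dd u$, and $\dd\Pi_{-1/2}=(\delta_{-1}+\delta_1)/2$.
\end{proof}

\section{Estimates related to the coefficients $g(n,t)$}\label{sec:g}

For $n>-1$ and $0<t\le1$, the point $\xi=nt/2$ belongs to $\JJ$. With $U$, $r$ and $\sigma$ evaluated at this point, define
$$
\widetilde g(n,t)=2\sqrt{\frac{\pi U}t}\;e^{\Phi(n,t)},\qquad\Phi(n,t)=n\log\frac rt-\frac\sigma t-n.
$$

\begin{thm}\label{thm:g}
For $n>-1$ and $0<t\le1$,
$$
e^{-0.3\,t}\le\frac{g(n,t)}{\widetilde g(n,t)}\le e^{0.45\,t}.
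$$
\end{thm}

The function $g$ solves the system $(\partial_t+n^2/4)g(n,t)=g(n+2,t)$. We show that $\widetilde g$ almost solves it, and that $\widetilde g$ is correctly normalized as $n\to\infty$.

\subsection{The error in the equation}

\begin{lem}\label{lem:res}
For $n>-1$ and $0<t\le1$, the quantity
$$
\mathcal R=\frac{\widetilde g(n+2,t)-(\partial_t+n^2/4)\,\widetilde g(n,t)}{\widetilde g(n,t)}
$$
satisfies $-0.3\le\mathcal R\le0.45$.
\end{lem}

\begin{proof}
Functions without arguments are evaluated at $\xi=nt/2$. From \eqref{id1} and \eqref{id2},
$$
\partial_n\Phi=\log(r/t),\qquad\partial_t\Phi=\sigma/t^2.
$$
Using $n^2/4=\xi^2/t^2$ and \eqref{id3}, we find that
$$
\frac{(\partial_t+n^2/4)\,\widetilde g(n,t)}{\widetilde g(n,t)}
=\frac P{t^2}+\frac{\xi\ell-1/2}t=\frac P{t^2}\big[1+t(\ell-\kappa)\big].
$$
Replacing $n$ by $n+2$ moves $\xi$ to $\xi+t$. Hence $\widetilde g(n+2,t)/\widetilde g(n,t)=Pt^{-2}e^\Delta$, where
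$$
\Delta=\int_0^t\ell(\xi+s)\,\dd s-\frac2t\int_0^t(t-s)\kappa(\xi+s)\,\dd s.
$$
Write $\Delta=t(\ell-\kappa)+\delta$. Lemma \ref{lem:aux} gives $\Delta<0$ and
$$
-0.08\,t^2\le-\big(0.035+\tfrac1{24}\big)t^2\le\delta\le0.035\,t^2.
$$
We have
$$
\mathcal R=Pt^{-2}\big[(e^\Delta-1-\Delta)+\delta\big],\qquad0\le e^\Delta-1-\Delta\le\Delta^2/2.
$$
So $\mathcal R\ge-0.08\cdot15/4=-0.3$.

For the upper bound, note that $P(\kappa-\ell)=1/2-\xi\ell$ by \eqref{id3}. If $\xi\ge0$, this is at most $1/2$, and $0<\kappa-\ell<1$. If $\xi<0$, it is at most $0.605$, and $0<\kappa-\ell\le1/2$. In both cases $P(\kappa-\ell)^2\le1/2$. Since $|\Delta|\le t(\kappa-\ell+0.08)$,
$$
\mathcal R\le\tfrac12\big(\tfrac12+0.16\cdot0.605+\tfrac{15}4\cdot0.08^2\big)+\tfrac{15}4\cdot0.035<0.45.\qedhere
$$
\end{proof}

\subsection{Normalization at infinity}

\begin{lem}\label{lem:inf}
Fix $n>-1$. As $N\to\infty$ through integers, the measures
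$$
\dd\omega_N(s)=\frac{\widetilde g(n+2N,s)}{\Gamma(N)\Gamma(N+n)}\,\dd s,\qquad0<s\le1,
$$
converge weakly to the unit mass at $0$.
\end{lem}

\begin{proof}
Let $\nu=N+n/2$. Then $\Gamma(N)\Gamma(N+n)\sim\Gamma(\nu)^2\sim2\pi\nu^{2\nu-1}e^{-2\nu}$. In the variable $\xi=\nu s\in(0,\nu]$, the measure becomes
$$
(1+o(1))\sqrt{\frac\nu\pi}\sqrt{\frac{U(\xi)}\xi}\;e^{\nu\psi(\xi)}\,\dd\xi,\qquad
\psi=2\log\frac r\xi-\frac\sigma\xi,
$$
with $o(1)$ independent of $\xi$. (In terms of the rate function $I$ of \cite[Thm.\,1]{DPS}, $\psi(\xi)=-I(2\xi)$.)

By \eqref{id1} and \eqref{id2}, $\psi'=\sigma/\xi^2$. So $\psi$ increases on $(0,1)$ and decreases on $(1,\infty)$, with $\psi(1)=0$ and $\psi''(1)=-3$. Moreover, $\psi\sim-\pi^2/(4\xi)$ as $\xi\to0^+$ and $\psi\sim-\xi$ as $\xi\to\infty$, so $(U/\xi)^{1/2}e^\psi$ is integrable. By Laplace's method, the total mass tends to
$$
\sqrt{\frac\nu\pi}\,\sqrt{\frac32}\,\sqrt{\frac{2\pi}{3\nu}}=1,
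$$
and the mass concentrates at $\xi=1$. This point corresponds to $s=1/\nu\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:g}}
Let $e_n(t)=e^{-n^2t/4}$, and let $*$ denote convolution on $[0,\infty)$. Put $u(n,t)=e^{0.45t}\,\widetilde g(n,t)$. By Lemma \ref{lem:res},
$$
(\partial_t+n^2/4)\,u(n,t)\ge u(n+2,t).
$$
Also $u(n,0^+)=0$, because $\sigma(0)>0$. Hence $u(n,\cdot)\ge e_n*u(n+2,\cdot)$ on $(0,1]$. Iterating $N$ times, we get
\begin{equation}\label{iter}
u(n,t)\ge\int_0^tK_N(t-s)\,e^{0.45s}\,\dd\omega_N(s),
\end{equation}
where
$$
K_N=\Gamma(N)\Gamma(N+n)\;e_n*e_{n+2}*\dots*e_{n+2N-2}.
$$

We have $(n+2i)^2/4-(n+2j)^2/4=(i-j)(n+i+j)\ne0$ for $i\ne j$. Partial fractions in the Laplace transform therefore give
$$
K_N(t)=\sum_{j=0}^{N-1}(-1)^j\frac{(n+2j)\Gamma(n+j)}{j!}\,e^{-(n+2j)^2t/4}\prod_{i=0}^{j-1}\frac{N-1-i}{N+n+i}.
$$
Each product lies in $(0,1]$ and tends to $1$ as $N\to\infty$. Thus $K_N\to g(n,\cdot)$ locally uniformly on $(0,\infty)$. Further, $e_n\le1$ and $\int_0^\infty e_{n+2j}=(n/2+j)^{-2}$ for $j\ge1$, so
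$$
0\le K_N\le\frac{\Gamma(N)\Gamma(N+n)\,\Gamma(n/2+1)^2}{\Gamma(N+n/2)^2},
$$
which is bounded in $N$. By Lemma \ref{lem:inf}, the right-hand side of \eqref{iter} tends to $g(n,t)$. This proves the upper bound. For the lower bound, replace $0.45$ by $-0.3$; this reverses the inequalities for $u$. \qed

\section{Proof of the small time bounds}\label{sec:proof}

In this section $\a,\b>-1$, $0<t\le1$, and $\theta,\varphi$ are fixed. For $\xi\in\RR$, let $\EE_\xi$ refer to the law of a random integer $m\ge0$ with probabilities proportional to $c_m(r(\xi)/t)^{2m}$. Then $m$ is a sum of two independent variables as in Lemma \ref{lem:bes}, with parameters $(\a,2ar/t)$ and $(\b,2br/t)$. We put
$$
Y=t(2m+\rho)/2,
$$
and note that $Y\ge\rho t/2$, so $Y\in\JJ$.

\subsection{Step A} \underline{The minimum of $F$.}

\medskip
Since $a+b=\cos\frac{\theta-\varphi}2$, we have $\xi_0=r_0(a+b)\in[0,1]$. Define $H$ by $\EE_{\xi_0}Y-\xi_0=tH/2$. Then $H$ is the sum of $\mu_\a(s)+\a+1/2-s$ at $s=2ar_0/t$ and the analogous quantity for $\b$ and $b$. Lemma \ref{lem:bes} gives
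\begin{equation}\label{Hb}
-1\le H\le\rho+4,\qquad\text{and}\quad H\le\rho\quad\text{if }\a,\b\ge-1/2.
\end{equation}

\begin{biglem}\label{lem:A}
The function $F$ has a single critical point $\xi_*$, and it is the minimum point. Moreover, $\xi_*=\EE_{\xi_*}Y\in\JJ$ and
$$
F(\xi_*)\ge e^{-tH^2/4}F(\xi_0),\qquad\frac{3+\rho t}4\le U(\xi_*)\le\frac{3+t(H\vee0)}2\le\frac{3(3+\rho t)}2.
$$
\end{biglem}

\begin{proof}
Let
$$
\Theta(\xi)=\xi-\EE_\xi Y=\xi-\frac t2\big[\rho+\mu_\a(2ar/t)+\mu_\b(2br/t)\big].
$$
By \eqref{id1} and \eqref{id2}, $(\log F)'=2\kappa\Theta/t$. Since $r$ decreases, $\Theta'\ge1$. So $\Theta$ has exactly one zero $\xi_*$, and $F$ is minimal there. As $\kappa<1\le\Theta'$,
$$
\log\frac{F(\xi_0)}{F(\xi_*)}\le\frac2t\int_{\xi_*}^{\xi_0}\Theta\,\Theta'\,\dd\xi=\frac{\Theta(\xi_0)^2}t=\frac{tH^2}4.
$$

Also $\rho t/2\le\xi_*\le1+t(H\vee0)/2$. The upper bounds for $U(\xi_*)$ follow from $U(1)=3/2$, $0\le U'\le1$, \eqref{Hb} and $3+\rho t\ge2$. The lower one follows from $U-1-\xi/2=\xi(\kappa-1/2)\ge-1/6$ on $\JJ$.
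\end{proof}

From now on, expectations and variances are taken at $\xi=\xi_*$.

\subsection{Step B} \underline{The variance of $m$.}

\begin{biglem}\label{lem:B}
The quantity $v:=t\Var m=tV/4$ satisfies $v\le2/3+t/2$.
\end{biglem}

\begin{proof}
By Lemma \ref{lem:bes} and $a+b\le1$,
$$
v\le t\,\EE m=\xi_*-\frac{\rho t}2\le\xi_*+\frac t2,\qquad v\le\frac t2+\frac8{15}\,r(\xi_*).
$$
If $\xi_*\le2/3$, use the first bound. Otherwise use the second, with $r(\xi_*)\le r(2/3)\le e^{1/6}<5/4$; here we used that $\kappa\le1/2$ on $[2/3,1]$.
\end{proof}

\subsection{Step C} \underline{The two-sided estimate.}

\medskip
Let $D=Y-\xi_*$, so that $\EE D=0$ and $\EE D^2=tv$. Define
$$
Q=\frac12\log\frac{U(\xi_*+D)}{U(\xi_*)}-\frac2t\int_0^D(D-s)\,\kappa(\xi_*+s)\,\dd s.
$$

\begin{biglem}\label{lem:C}
One has
$$
e^{-0.3t}\,\EE e^Q\le\frac{G_t^{\ab}(\cos\theta,\cos\varphi)}{E_t^{\ab}(\theta,\varphi)}\le e^{0.45t}\,\EE e^Q.
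$$
Moreover, $Q\le0.04\,t$ and $\EE Q\ge-2/3-0.55\,t$.
\end{biglem}

\begin{proof}
For $n=2m+\rho$, let $f_n(\xi)=n\log(r/t)-(\sigma+2\xi)/t$. Then $f_n(Y)=\Phi(n,t)$ and $f_n'(\xi)=2\kappa(\xi)(\xi-Y)/t$. Integrating from $\xi_*$ to $Y$, we obtain
$$
\widetilde g(n,t)=2\sqrt{\pi U(\xi_*)/t}\;e^{f_n(\xi_*)}\,e^Q.
$$
The numbers $2^{-\rho}c_me^{f_n(\xi_*)}$ are proportional to the probabilities defining $\EE$, and their sum is $F(\xi_*)$. The first claim thus follows from Lemma \ref{lem:rep} and Theorem \ref{thm:g}.

Both $\xi_*$ and $\xi_*+D$ lie in $\JJ$. By Lemma \ref{lem:aux},
$$
\ell(\xi_*)D-0.035\,D^2-\frac{D^2}t\le Q\le0.21\,|D|-\frac{D^2}{3t}\le0.04\,t.
$$
Taking expectations and using Lemma \ref{lem:B}, we get $\EE Q\ge-v(1+0.035t)\ge-2/3-0.55t$.
\end{proof}

By Jensen's inequality, $\EE e^Q\ge e^{\EE Q}$. Hence Lemma \ref{lem:C} proves Theorem \ref{thm:main}(i).

\subsection{Step D} \underline{The asymptotics.}

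\begin{biglem}\label{lem:D}
One has $\EE e^Q=\big(1+2\kappa(\xi_*)v\big)^{-1/2}+O(t)$.
\end{biglem}

\begin{proof}
Here $\kappa$, $\kappa'$ and $\ell$ are evaluated at $\xi_*$. Let $\eta=D/\sqrt t=\sqrt t\,(m-\EE m)$. This is a sum of independent centered variables $\eta_i$ with $|\eta_i|\le\sqrt t\le1$, and its variance is $v\le7/6$. So $\EE e^{\pm\eta}\le\prod_i(1+\EE\eta_i^2)\le e^{7/6}$. Thus each moment of $\eta$ is $O(1)$.

By Taylor's formula and Lemma \ref{lem:aux},
$$
Q=-\kappa\eta^2+\sqrt t\,\big(\ell\eta-\kappa'\eta^3/3\big)+O\big(t(\eta^2+\eta^4)\big).
$$
Both $Q$ and $-\kappa\eta^2$ are at most $0.04$. Therefore
\begin{equation}\label{eQ}
\EE e^Q=\EE e^{-\kappa\eta^2}+\sqrt t\;\EE\big[e^{-\kappa\eta^2}(\ell\eta-\kappa'\eta^3/3)\big]+O(t).
\end{equation}

Let $\tau=\EE\eta^3$, so that $|\tau|\le v\sqrt t$. We claim that
\begin{equation}\label{char}
\EE e^{ix\eta}=e^{-vx^2/2}\big(1-i\tau x^3/6\big)+O\big(t(x^4+x^6)\big),\qquad x\in\RR.
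\end{equation}
If $|x|\sqrt t>1/2$, then the error term dominates all the others, and there is nothing to prove. Suppose that $|x|\sqrt t\le1/2$. For $|u|\le1/2$ and $p\in[0,1]$, the fourth derivative of $\log(1+p(e^{iu}-1))$ is $O(p(1-p))$. Summing over the Bernoulli components of $m$ gives
$$
\log\EE e^{ix\eta}=-vx^2/2-i\tau x^3/6+O(tx^4).
$$
Now \eqref{char} follows, since the exponential function is $1$-Lipschitz in the left half-plane.

The Fourier transforms of $\eta^je^{-\kappa\eta^2}$, $j=0,1,3$, have Gaussian decay uniformly in $\kappa\in[1/3,1]$, and have the parity of $j$. Integrate \eqref{char} against them. For $j=0$ this gives $(1+2\kappa v)^{-1/2}+O(t)$, and for $j=1,3$ it gives $O(\sqrt t)$. Inserting these into \eqref{eQ} finishes the proof.
\end{proof}

Since $2\kappa(\xi_*)v=\kappa(\xi_*)tV/2\le7/3$, Lemmas \ref{lem:C} and \ref{lem:D} prove Theorem \ref{thm:main}(ii).

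\section{Large and medium time bounds}\label{sec:large}

Throughout this section $t\ge1$. Let $q(n,t)=e^{n^2t/4}g(n,t)/\Gamma(n+1)$.

\begin{lem}\label{lem:q}
For $n>1$ one has $1-3e^{-2t}\le q(n,t)\le1$. Moreover,
$$
\frac16\vee\Big(1-\frac1t\Big)\le\frac{q(\rho,t)}{1-e^{-\varepsilon t}}\le1.
$$
\end{lem}

\begin{proof}
For $n>-1$, \eqref{defg} gives $q=1-T_1+T_2-\dots$, where
$$
T_j=\frac{(n+2j)(n+1)_{j-1}}{j!}\,e^{-j(j+n)t}.
$$
For $j\ge1$ and $x=n+2j+1>2j$, we have $T_{j+1}/T_j\le(x+1)e^{-x}/(j+1)$. So the $T_j$ decrease, and $T_3\le T_2/15$. If $n>1$, then $T_1=(n+2)e^{-(n+1)t}\le3e^{-2t}$, which proves the first claim.

For $n=\rho=\varepsilon-1$,
$$
T_1=(1+\varepsilon)e^{-\varepsilon t},\qquad T_2=\tfrac12\,\varepsilon(\varepsilon+3)e^{-2(\varepsilon+1)t}\le\varepsilon e^{-\varepsilon t}.
$$
Thus $q\le1-T_1+T_2\le1-e^{-\varepsilon t}$. Put $u=t+\varepsilon t/2$, so that $(e^{\varepsilon t}-1)/\varepsilon\ge u\ge t$. From $q\ge1-T_1+\frac{14}{15}T_2$ we get
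$$
\frac{q}{1-e^{-\varepsilon t}}\ge1-\frac{1-1.4\,e^{-2u}}u.
$$
The right-hand side is at least $1-1/t$. It is also at least $1/6$, because $5u/6+1.4e^{-2u}$ increases on $[1,\infty)$ and exceeds $1$ at $u=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By Lemma \ref{lem:rep},
$$
h_0^{\ab}G_t^{\ab}(\cos\theta,\cos\varphi)=\sum_{m\ge0}q(2m+\rho,t)A_m,\qquad
A_m=(\varepsilon)_{2m}\,e^{-m(m+\rho)t}\sum_{k+l=m}\gamma_{k,l},
$$
where $\gamma_{k,l}=a^{2k}b^{2l}/(k!\,l!\,(\a+1)_k(\b+1)_l)$. Let $A_2^*$ be the part of $A_2$ coming from $\gamma_{1,1}$. Then $A_0=1$ and
$$
L_t^{\ab}(\theta,\varphi)=1-e^{-\varepsilon t}+A_1+A_2^*.
$$
The lower bound follows from Lemma \ref{lem:q}, since $1-3e^{-2t}\ge\frac16\vee(1-\frac1t)$.

For the upper bound, note that $\gamma_{k,l}\le a^2\gamma_{k-1,l}/2$ if $k\ge2$, and $\gamma_{k,l}\le b^2\gamma_{k,l-1}/2$ if $l\ge2$. Also $a^2+b^2\le1$. When $m$ increases by one, the factor in front of the sum in $A_m$ is multiplied by $x(x+1)e^{-xt}$, where $x=2m+\varepsilon>2m$. This expression decreases in $x\ge2$. Consequently,
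$$
A_2\le A_2^*+3e^{-2t}A_1,\qquad A_{m+1}\le10e^{-4t}A_m\quad(m\ge2).
$$
Therefore
$$
\sum_{m\ge1}A_m\le A_1+\frac{A_2^*+3e^{-2t}A_1}{1-10e^{-4t}}\le(1+4e^{-2t})(A_1+A_2^*),
$$
and Lemma \ref{lem:q} gives the upper bound.

If $\a,\b\ge-1/2$, then $\varepsilon\ge1$. Using $(\varepsilon)_2e^{-\varepsilon}<0.85$, $(\varepsilon)_4e^{-2\varepsilon-2}<1$ and $ab\le1/4$, we see that $1-1/e\le L_t^{\ab}\le3$. This yields the last claim.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Bounds in closed form}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Since $\xi_0=r_0(a+b)$, we have $S_t^{\ab}=2\sqrt{\pi/t}\,F(\xi_0)$. By \eqref{Hb}, $H\le\rho$ and $H^2\le\rho^2+1$. Also $\xi_*\ge\rho t/2\ge0$. Lemma \ref{lem:A} then gives $1\le U(\xi_*)\le(3+\rho t)/2$ and
$$
e^{-t/4}\le\frac{E_t^{\ab}}{S_t^{\ab}}\le\sqrt{\frac{3+\rho t}2}\,e^{\rho^2t/4}.
$$
Now apply Theorem \ref{thm:main}(i). For the last claim, $e^{-23/12}>1/7$ and $\sqrt2\,e^{3/4}<3$.
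\end{proof}

\subsection{The constants in \eqref{old}}
Let $\a\ge-1/2$ and $p=\a+1/2$. We use two facts recorded in \cite[Lem.\,2.11 and Rem.\,2.12]{NPS}. The first says that for $s\ge0$,
$$
\frac{e^{-\DD_\a}}{2\sqrt\pi}\le\frac{(\DD_\a\vee s)^p}{\Gamma(\a+1)}\int_{[0,1]}e^{-s(1-u)}\,\dd\Pi_\a(u)\le\frac{2^p}{\sqrt\pi},
$$
where we have slightly weakened the constants. By \eqref{poisson}, it implies
\begin{equation}\label{Ib}
\frac{e^{-\DD_\a}}{2\sqrt\pi}\le(\DD_\a\vee s)^p\,e^{-s}\II_\a(s)\le\frac{2^{p+1}}{\sqrt\pi}.
\end{equation}
The second, with Euler's constant $\gamma$, is
\begin{equation}\label{Db}
e^{-1}(\a+3/2)\le\DD_\a\le e^{-\gamma}(\a+3/2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Xi}]
(i) We have $\theta\varphi/\pi^2\le a\le\theta\varphi/4$ and $1\le r_0\le\pi/2$. So \eqref{Ib} gives
$$
\frac{2^{-p}e^{-\DD_\a}}{2\sqrt\pi}\big[\DD_\a t\vee\theta\varphi/2\big]^{-p}
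\le\Lambda_\a(a)\le\frac2{\sqrt\pi}\big(2\theta\varphi/\pi^2\big)^{-p}.
$$
By \eqref{poisson}, $e^{-s}\II_\a(s)\le1/\Gamma(\a+1)$. Hence also
$$
\Lambda_\a(a)\le\Big(\frac\pi4\Big)^p\frac{\Gamma(p+1)}{\Gamma(p+1/2)}(\DD_\a t)^{-p}
\le\Big(\frac\pi4\Big)^p\sqrt{p+1/2}\;(\DD_\a t)^{-p}\le(\DD_\a t)^{-p}.
$$
The same bounds hold for $\Lambda_\b(b)$, with $\pi-\theta,\pi-\varphi$ in place of $\theta,\varphi$. Thus
$$
\frac{2^{-\rho}e^{-\DD_\a-\DD_\b}}{2\sqrt\pi}\,\Xi_{1/2}\le S_t^{\ab}\le\frac8{\sqrt\pi}\,\Xi_{2/\pi^2}.
$$
Theorem \ref{thm:closed} now gives (i), since $14\sqrt\pi<25$ and $8\sqrt{e/(2\pi)}<6$.

(ii) We let $t\to0$ with $\a,\b$ fixed. Put
$$
A=2\sqrt\pi\,\Big(\frac\pi4\Big)^\rho\,\frac{\Gamma(\a+3/2)\Gamma(\b+3/2)}{\Gamma(\a+1)\Gamma(\b+1)},
\qquad W_\a=\Gamma(\a+1)\,e^{-\DD_\a}\II_\a(\DD_\a).
$$
At $\theta=\pi$, $\varphi=0$ we have $S_t^{\ab}/\Xi_{2/\pi^2}=A$. So $C\ge e^{-2/3}A$ by Theorem \ref{thm:closed}.

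Next take $\theta=\pi-2\DD_\b t/\pi$ and $\varphi=2\DD_\a t/\pi$. Then both maxima in $\Xi_{1/2}$ are attained by their first entries. Moreover, $r_0\to\pi/2$, $2ar_0/t\to\DD_\a$ and $2br_0/t\to\DD_\b$. Hence $S_t^{\ab}/\Xi_{1/2}\to AW_\a W_\b$, and Theorem \ref{thm:closed} gives $c\le\sqrt{3/2}\,AW_\a W_\b$.

Comparing power series and using \eqref{Db}, we obtain
$$
W_\a\le\exp\Big(-\DD_\a+\frac{\DD_\a^2}{4(\a+1)}\Big)
\le\exp\Big(-\Big(1-\frac{e^{-\gamma}}2\Big)\frac{\a+3/2}e\Big)\le\Big(\frac{13}{10}\Big)^{-\a-3/2}.
$$
Therefore $C/c\ge e^{-2/3}\sqrt{2/3}\,(13/10)^{\rho+2}\ge\frac23(13/10)^\rho$.
\end{proof}

\subsection{Heat kernels on compact rank one symmetric spaces}\label{ssec:cross}
Let $\mathbb M$ be such a space, of dimension $d$ and diameter $\pi$. Its heat kernel at distance $\theta$ is
$$
K_t^{\mathbb M}(\theta)=\frac{h_0^{\ab}}{\operatorname{vol}\mathbb M}\,G_t^{\ab}(\cos\theta,1);
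$$
see \cite[Sec.\,4]{NSS2}. Here $\a=d/2-1$. One has $\b=\a$ for spheres, and $\b=-1/2,0,1,3$ for the real, complex, quaternionic and octonionic projective spaces, respectively. Theorems \ref{thm:main} and \ref{thm:large} give, for every $\mathbb M$ and all $\theta\in[0,\pi]$,
$$
\frac16\le\frac{\operatorname{vol}\mathbb M\cdot K_t^{\mathbb M}(\theta)}{h_0^{\ab}\,E_t^{\ab}(\theta,0)}\le\frac53\quad(0<t\le1),
\qquad\frac1{10}\le\operatorname{vol}\mathbb M\cdot K_t^{\mathbb M}(\theta)\le5\quad(t\ge1).
$$
The asymptotics of Theorem \ref{thm:main}(ii) likewise hold uniformly in the dimension, and up to the cut locus.

For the sphere, $h_0^{\ab}/\operatorname{vol}S^d=\Gamma(d/2)/(2\pi^{d/2})$. Further, $a=0$, $b=\cos(\theta/2)$ and $\II_\a(0)=1/\Gamma(d/2)$. This proves Theorem \ref{thm:sphere}.

\end{document}
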